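\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\WW}{{\mathbb W}}
\newcommand{\dt}{\partial_t}
\newcommand{\dx}{\partial_x}
\newcommand{\ux}{\underline{x}}
\newcommand{\uin}{u^{\rm in}}
\newcommand{\Ui}{U_{\rm i}}
\newcommand{\bn}{{\mathbf n}}
\newcommand{\be}{{\mathbf e}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cV}{{\mathcal V}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[Fully nonlinear free boundary problems by continuation]{Fully nonlinear hyperbolic free boundary problems \\ by continuation of the initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

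\begin{abstract}
In order to describe the contact points of a body floating in shallow water, Iguchi and Lannes proved the local well-posedness in $H^m$, $m\geq2$, of $2\times2$ quasilinear hyperbolic systems for which both components of the solution are prescribed on a free boundary. We give a short proof of this theorem. The solution is obtained as the restriction of a solution to the Cauchy problem on the whole line. The free boundary is read off from one Riemann invariant, and the initial value of the other invariant outside the domain is found by the contraction principle. No theory of initial boundary value problems is needed, and all $m\geq2$ are treated at once. The argument also covers the coupling with ordinary differential equations that arises for floating bodies.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{General setting}
We are concerned with the free boundary problem
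\begin{equation}\label{FBP}
\begin{cases}
\dt U+A(U)\dx U=0 & \mbox{for}\quad x>\ux(t),\\
U=\Ui & \mbox{for}\quad x=\ux(t),\\
U_{\vert_{t=0}}=\uin \quad\mbox{on }\R_+, & \ux(0)=0,
\end{cases}
\end{equation}
where the system is $2\times2$ and strictly hyperbolic, $\Ui(t,x)$ is given, and both $U$ and $\ux$ are unknown. It arises in the model of \cite{Lan17} for a floating body, where $\ux$ is a point at which the water surface meets the hull. Only one characteristic enters the domain, so one of the two scalar boundary conditions has to determine $\ux$. Differentiating it, one finds that $\dot\ux$ depends on the traces of the \emph{derivatives} of $U$. This is one derivative worse than for a shock, and the boundary condition is called fully nonlinear for this reason.

\medbreak
The well-posedness of \eqref{FBP} is the central result of Iguchi and Lannes \cite[Theorem 5]{IL21}; all numbers quoted from that paper refer to its first arXiv version. Their proof starts from sharp weighted estimates for linear initial boundary value problems, obtained with a Kreiss symmetrizer and carried over to moving domains with Alinhac's good unknown. The problem is then differentiated twice in time. The resulting system for $U$, a second order good unknown and $\ux$ is solved for $m\geq4$ and shown to be equivalent to \eqref{FBP}. The cases $m=2,3$ require a further a priori estimate and an approximation by data with more compatibility conditions. We know of no other proof. Second order good unknowns are also the basis of the two-dimensional a priori estimates in \cite{IL25}.

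\medbreak
The proof below uses none of these steps. Let $r$ and $s$ be the Riemann invariants that enter and leave the domain, respectively, and write the boundary condition as $r=r_{\rm i}$, $s=s_{\rm i}$. We continue $\uin$ to $x<0$, add an unknown function $g$ to the initial value of $r$ there, and solve the Cauchy problem on the whole line. The equation $s=s_{\rm i}$ defines a curve. Carrying the values of $r_{\rm i}$ from this curve back to $t=0$, along the characteristics of $r$, produces a new function $\cT g$. Fixed points of $\cT$ solve \eqref{FBP}.

If $A$ is constant, then $\cT g$ does not depend on $g$. In general $g$ acts on the curve only through the characteristic speeds, and only for a short time, so that $\cT$ is a contraction. No derivative is lost because the curve is a level set of $s-s_{\rm i}$, and $s$ keeps its $H^m$ regularity on curves transversal to its characteristics.

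\medbreak
The ingredients are classical. Continuing the data is the textbook way of solving the wave equation on a half-line, and nonlinear problems on a half-line have been reduced to the whole line in other contexts, for instance in \cite{CK02}. We refer to \cite{Lax57} for Riemann invariants and to \cite{LY85} for the treatment of free boundaries by characteristics in $C^1$. Riemann invariants are used for bodies with vertical walls in \cite{Lan17}. The description of the contact line by the implicit function theorem, and the use of characteristic fields to control traces, both appear in \cite{IL25}. Boundedness in a high norm combined with contraction in a low norm is the scheme of \cite{Kat75,Maj84}. What we add is the choice of $g$ as the unknown. Beyond elementary analysis, the only result we quote is the local existence theorem for the Cauchy problem without boundary. The method relies on Riemann invariants, and it does not give the linear estimates of \cite{IL21}, which have other applications.

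\subsection{Organization of the paper}
The theorem is stated and proved in Section \ref{sectFB}. The compatibility conditions are recalled in \S\ref{sectcomp}, the map $\cT$ is constructed in \S\ref{sectred} and estimated in \S\ref{sectest}, and the proof is concluded in \S\ref{sectproof}. Section \ref{sectODE} adds a coupling with ordinary differential equations and applies it to floating bodies.

\subsection{General notations}
- For $I=\R$ or $\R_+$, we put $\WW^m(T;I)=\bigcap_{j=0}^mC^j([0,T];H^{m-j}(I))$. The derivatives of order at most $m-1$ of an element of this space are bounded and continuous.\\
- We write $\partial$ for $\dt$ or $\dx$, and $\partial^\beta$ for a space-time derivative of order $|\beta|$.\\
- Functions of class $W^{m,\infty}$ on a box are identified with $C^{m-1}$ functions on its closure whose derivatives of order $m-1$ are Lipschitz.\\
- We fix $\psi\in C_0^\infty(\R)$ equal to $1$ on $[-1,1]$ and supported in $[-2,2]$.

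\section{Free boundary problems with a fully nonlinear boundary condition}\label{sectFB}

\begin{assumption}\label{asshyp}
The matrix $A$ is smooth on an open set $\cU\subset\R^2$, and has two real eigenvalues $-\lambda_-(u)<\lambda_+(u)$ at each $u\in\cU$.
\end{assumption}

We denote by $\be_\pm$ unit eigenvectors, and by $\pi_\pm$ the eigenprojectors, associated with $\pm\lambda_\pm$. A \emph{classical solution} of \eqref{FBP} on $[0,T_1]$ is a pair $(U,\ux)$ such that $\ux$ is $C^1$, and $U$ is $\cU$-valued and $C^1$ with bounded derivatives on $\{0\leq t\leq T_1,\ x\geq\ux(t)\}$. To express the regularity on a fixed domain as in \cite{IL21}, we fix any $\varepsilon>0$ and put
\[
\varphi(t,x)=x+\psi(x/\varepsilon)\ux(t),\qquad u(t,x)=U(t,\varphi(t,x)).
\]

\begin{theorem}\label{theomain}
Let Assumption \ref{asshyp} hold and let $m\geq2$ be an integer. Consider data $\uin\in H^m(\R_+)$, with values in a compact set $\cK_0\subset\cU$, and $\Ui\in W^{m,\infty}((0,T)\times(-\delta,\delta))$. Put $u_0=\uin(0)$ and $\bn=\dx\uin(0)-\dx\Ui(0,0)$. Assume that
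\begin{enumerate}
\item[{\bf i.}] $\lambda_\pm(u_0)\mp\ux_1^{\rm in}>0$, where $\ux_1^{\rm in}$ is given by \eqref{xk} below,
\item[{\bf ii.}] $\bn\neq0$,
\item[{\bf iii.}] $\bn^\perp\cdot\be_+(u_0)\neq0$,
\end{enumerate}
and that the data are compatible up to order $m-1$ (Definition \ref{defcomp} below). Then, for some $T_1\in(0,T]$, problem \eqref{FBP} has exactly one classical solution on $[0,T_1]$. Moreover, $U$ is the restriction of an element of $\WW^m(T_1;\R)$, we have $\frac12\leq\dx\varphi\leq2$, and
\begin{equation}\label{class}
\ux\in H^m(0,T_1),\qquad u,\ \dx u\in\WW^{m-1}(T_1;\R_+).
\end{equation}
\end{theorem}

\begin{remark}
This contains \cite[Theorem 5]{IL21}. Indeed, a solution in the class \eqref{class} with $\frac12\leq\dx\varphi\leq2$ is classical, so uniqueness holds in that class. Two hypotheses made there, the convexity of $\cK_0$ and the positivity of $\lambda_\pm$, are not needed.
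\end{remark}

\subsection{Compatibility conditions}\label{sectcomp}
The interior equation expresses the derivatives of $U$ of order at most $m-1$ at the origin in terms of $\uin$. The data therefore determine the Taylor polynomial $P(t,x)$ of degree $m-1$ of $U-\Ui$ at the origin, and $\dx P(0,0)=\bn$. For $p(t)=\sum_{k=1}^{m-1}\ux_k^{\rm in}t^k/k!$, the chain rule gives
\[
\frac{{\rm d}^k}{{\rm d}t^k}P(t,p(t))_{\vert_{t=0}}=\ux_k^{\rm in}\,\bn+{\mathbf b}_k\qquad(1\leq k\leq m-1),
\]
where ${\mathbf b}_k$ depends only on $P$ and $\ux_1^{\rm in},\dots,\ux_{k-1}^{\rm in}$. We define inductively
\begin{equation}\label{xk}
\ux_k^{\rm in}=-\,\bn\cdot{\mathbf b}_k/|\bn|^2 .
\end{equation}

\begin{definition}\label{defcomp}
The data are compatible up to order $m-1$ if $u_0=\Ui(0,0)$ and $\bn^\perp\cdot{\mathbf b}_k=0$ for $1\leq k\leq m-1$. Equivalently, $P(t,p(t))=O(t^m)$.
\end{definition}

This is \cite[Definition 4]{IL21}, where the chain rule is written out. (The sums displayed there must be read as including the mixed terms, such as $2\dot\ux\,\dt\dx$ for $k=2$.)

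\subsection{Reduction to a Cauchy problem}\label{sectred}
We use the following standard result; see \cite{Kat75} or \cite[Theorems 2.1 and 2.2]{Maj84}. The bounds on the time derivatives follow from the equation.

\begin{proposition}\label{propCauchy}
Let $B$ and $\Sigma$ be smooth $d\times d$ matrices on an open set $\mathcal O\subset\R^d$, with $\Sigma$ symmetric positive definite and $\Sigma B$ symmetric. Let $m\geq2$, $M>0$, and let $\cK\subset\mathcal O$ be compact. There exist $T_0,M'>0$ and a compact set $\cK'\subset\mathcal O$ with the following property. For each $\cK$-valued datum of norm at most $M$ in $H^m(\R)$, the Cauchy problem for $\dt V+B(V)\dx V=0$ has a unique solution in $\WW^m(T_0;\R)$. This solution takes its values in $\cK'$ and has norm at most $M'$.
\end{proposition}

\noindent{\it Riemann invariants.}
Straightening the vector fields $\be_\pm$ near $u_0$, we find smooth functions $R$ and $S$, with nonzero gradients, such that $\nabla R\cdot\be_-=0$ and $\nabla S\cdot\be_+=0$. These gradients are left eigenvectors of $A$ for $\lambda_+$ and $-\lambda_-$, respectively. Hence $\Theta=(R,S)$ is a diffeomorphism on a neighborhood of some closed ball $\cV\subset\cU$ centered at $u_0$. By {\bf iii}, we may normalize $S$ so that
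\begin{equation}\label{normal}
\nabla S(u_0)\cdot\bn=1 .
\end{equation}

\noindent{\it The continued data.}
Take any extension $v\in H^m(\R)$ of $\uin$, and put
\[
\uin(x)=\psi(x/\eta)v(x)+(1-\psi(x/\eta))\uin(-x)\qquad\mbox{for }x<0 .
\]
For $\eta>0$ small enough, now fixed, $\uin\in H^m(\R)$ takes its values in $\cK_0\cup\cV$ and maps $[-2\eta,2\eta]$ into the interior of $\cV$. On this interval we write $(r^{\rm in},s^{\rm in})=\Theta(\uin)$.

Let $\tau>0$ be a small time, and put
\[
\kappa=\tfrac12\min_\pm\bigl(\lambda_\pm(u_0)\mp\ux_1^{\rm in}\bigr)>0,\qquad \ell=\kappa\tau .
\]
Our unknown $g$ ranges over
\[
\cB=\bigl\{g\in H^m(-\ell,0)\,;\ g^{(k)}(0)=0\ \mbox{ for }k<m,\quad \|g^{(m)}\|_{L^2(-\ell,0)}\leq1\bigr\}.
\]
This set is weakly compact in $H^m$, and therefore complete for the uniform distance. \emph{From now on, the constants $C$, the constants in $O(\cdot)$, and the smallness required of $\tau$ are independent of $g\in\cB$, and the constants are also independent of $\tau$.}

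We extend $g$ by zero for $x>0$, and by the usual higher order reflection
\[
g(x)=\sum_{j=1}^mc_j\,g\bigl(-\ell-j(x+\ell)\bigr)\quad\mbox{for }x<-\ell,\qquad \sum_{j=1}^mc_j(-j)^k=1\quad(0\leq k<m).
\]
The extension is linear in $g$, is supported in $[-2\ell,0]$, and satisfies
\begin{equation}\label{ext}
\|g\|_{H^m(\R)}\leq C,\qquad \|g\|_{L^\infty(\R)}\leq C\|g\|_{L^\infty(-\ell,0)}\leq C\sqrt\tau .
\end{equation}
Let $\uin_g=\Theta^{-1}(r^{\rm in}+g,s^{\rm in})$ on $[-2\eta,2\eta]$, and $\uin_g=\uin$ elsewhere. For small $\tau$, these functions are bounded in $H^m(\R)$, take their values in $\cK_0\cup\cV$, and coincide with $\uin$ on $\R_+$.

\medskip
\noindent{\it The Cauchy problem.}
We solve on the whole line
\begin{equation}\label{Cauchy}
\begin{cases}
\dt U+A(U)\dx U=0, & U_{\vert_{t=0}}=\uin_g,\\
\dt\alpha+\lambda_+(U)\dx\alpha=0, & \alpha_{\vert_{t=0}}=x\psi(x).
\end{cases}
\end{equation}
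The function $\alpha$ serves to label the characteristics of speed $\lambda_+$. Proposition \ref{propCauchy} applies with $\Sigma={\rm diag}(\pi_+^{\rm T}\pi_++\pi_-^{\rm T}\pi_-,1)$. It gives $T_0$ and $L$, independent of $g$ and $\tau$, such that
\begin{equation}\label{bound}
\|(U,\alpha)\|_{\WW^m(T_0;\R)}\leq C,\qquad |\lambda_\pm(U)|\leq L-1 .
\end{equation}
By {\bf i}, we also have $|\ux_1^{\rm in}|\leq L-1$ and $\kappa\leq L$. The characteristics $X_\pm(t,y)$, defined by $\dt X_\pm=\pm\lambda_\pm(U(t,X_\pm))$ and $X_\pm(0,y)=y$, are $C^1$, and $\partial_yX_\pm=1+O(\tau)$ for $t\leq\tau$. We work in the trapezoid
\[
D=\{(t,x)\,;\ 0\leq t\leq\tau,\ |x|\leq L(2\tau-t)\},
\]
which contains the backward characteristics issued from its points. For small $\tau$, both $U$ and $\Ui$ map $D$ into $\cV$, and $\alpha(0,x)=x$ on the base of $D$. In $D$ we put
\[
(r,s)=\Theta(U),\qquad(r_{\rm i},s_{\rm i})=\Theta(\Ui),\qquad\sigma=s-s_{\rm i},
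\]
so that
\begin{equation}\label{diag}
\begin{cases}
\dt r+\lambda_+(U)\dx r=0, & r_{\vert_{t=0}}=r^{\rm in}+g,\\
\dt s-\lambda_-(U)\dx s=0, & s_{\vert_{t=0}}=s^{\rm in}.
\end{cases}
\end{equation}

\begin{lemma}\label{lemcurve}
For small $\tau$, we have $\dx\sigma\geq\frac12$ in $D$, and the zero set of $\sigma$ in $D$ is the graph of a function $\ux\in C^{m-1}([0,\tau])$ with $\ux(0)=0$ and $|\dot\ux|\leq L$. The feet $y_\pm(t)$ of the characteristics through this curve, defined by $X_\pm(t,y_\pm(t))=\ux(t)$, satisfy
\begin{equation}\label{feet}
\kappa\leq-\dot y_+\leq C,\qquad\kappa\leq\dot y_-\leq C .
\end{equation}
Moreover, as $t\to0$,
\begin{equation}\label{flat}
\ux(t)-p(t)=o(t^{m-1}),\qquad(r_{\rm i}-r)(t,\ux(t))=o(t^{m-1}).
\end{equation}
\end{lemma}

\begin{proof}
Since $\uin_g=\uin$ on $\R_+$, the Taylor polynomial of the $C^{m-1}$ function $U-\Ui$ at the origin is $P$. The compatibility conditions thus give
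\begin{equation}\label{flat0}
(U-\Ui)(t,p(t))=o(t^{m-1}).
\end{equation}
With \eqref{normal}, this shows that $\sigma=0$, $\dx\sigma=1$ and $\dt\sigma=-\ux_1^{\rm in}$ at the origin. By \eqref{bound} and the inequality $\|f\|_{L^\infty}^2\leq2\|f\|_{L^2}\|\dx f\|_{L^2}$, the function $\partial U$ is uniformly $\frac12$-H\"older in $(t,x)$. Therefore
\[
\dx\sigma=1+O(\sqrt\tau),\qquad\dt\sigma=-\ux_1^{\rm in}+O(\sqrt\tau)\qquad\mbox{in }D .
\]
In particular $\sigma(t,-Lt)\leq0\leq\sigma(t,Lt)$, and $\sigma(t,\cdot)$ has exactly one zero $\ux(t)$. By the implicit function theorem, $\ux$ is $C^{m-1}$ and $\dot\ux=-\dt\sigma/\dx\sigma=\ux_1^{\rm in}+O(\sqrt\tau)$. Then \eqref{feet} follows from
\[
(\partial_yX_\pm)\,\dot y_\pm=\dot\ux\mp\lambda_\pm(U)=\ux_1^{\rm in}\mp\lambda_\pm(u_0)+O(\sqrt\tau).
\]
Finally, $|\ux(t)-p(t)|\leq2|\sigma(t,p(t))|=o(t^{m-1})$ by \eqref{flat0}. We may therefore replace $p$ by $\ux$ in \eqref{flat0}, which gives \eqref{flat}.
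\end{proof}

\noindent{\it The map $\cT$.}
We have $y_+(t)=\alpha(t,\ux(t))$, so $y_+$ is $C^{m-1}$. By \eqref{feet}, it decreases from $0$ to $y_+(\tau)\leq-\ell$. Its inverse $\theta$ is thus defined and $C^{m-1}$ on $[-\ell,0]$, and we set
\begin{equation}\label{defT}
\cT g=\rho-r^{\rm in},\qquad\rho(y)=r_{\rm i}\bigl(\theta(y),\ux(\theta(y))\bigr)\qquad(-\ell\leq y\leq0).
\end{equation}
Since $r$ is constant along $X_+$, we have $r(t,\ux(t))=(r^{\rm in}+g)(y_+(t))$, whence
\begin{equation}\label{key}
(\cT g-g)(y_+(t))=(r_{\rm i}-r)(t,\ux(t))\qquad\mbox{for }0\leq t\leq\theta(-\ell).
\end{equation}

\subsection{Estimates on the map $\cT$}\label{sectest}
The small quantity in the high norm is
\[
\omega(\tau)=\sqrt\tau+\|\dx^m\uin\|_{L^2(-2L\tau,2L\tau)},
\]
which does not depend on $g$ and tends to $0$ with $\tau$.

\begin{lemma}\label{lemtrace}
Let $v=\partial^\beta s$ or $v=\partial^\beta\alpha$, with $|\beta|\leq m-1$. Then $t\mapsto v(t,\ux(t))$ belongs to $H^1(0,\tau)$, and its derivative has $L^2$-norm at most $C\omega(\tau)$.
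\end{lemma}

\begin{proof}
Let $(w,\lambda,X,y)$ stand for $(s,-\lambda_-(U),X_-,y_-)$ or $(\alpha,\lambda_+(U),X_+,y_+)$, so that $v=\partial^\beta w$ solves
\[
(\dt+\lambda\dx)v=f:=-[\partial^\beta,\lambda]\dx w .
\]
Here $f$ is a smooth function of the derivatives of $(U,\alpha)$ of order at most $m-1$. By \eqref{bound}, it is continuous, $|f|\leq C$, and $\|\dx f(t,\cdot)\|_{L^2}\leq C$ on each section of $D$. As $v$ is continuous and belongs to $H^1(D)$, and the flow is a $C^1$ change of variables, we can integrate along the characteristics:
\[
v(t,\ux(t))=v(0,y(t))+\int_0^th(t',t)\,{\rm d}t',\qquad h(t',t)=f\bigl(t',X(t',y(t))\bigr).
\]
By \eqref{feet}, the derivative of $t\mapsto X(t',y(t))$ is bounded from above and below in absolute value. Hence $\|\dt h(t',\cdot)\|_{L^2(t',\tau)}\leq C$. By Fubini's theorem the integral has derivative $h(t,t)+\int_0^t\dt h(t',t)\,{\rm d}t'$, and by Minkowski's inequality the $L^2$-norm of this derivative is at most $C(\sqrt\tau+\tau)$.

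The derivative of $v(0,y(t))$ has norm at most $C\|\dx v(0,\cdot)\|_{L^2(y([0,\tau]))}$. If $w=s$, then $y([0,\tau])\subset[0,2L\tau]$. On this interval $\uin_g=\uin$, and the equation gives $|\dx v(0,\cdot)|\leq C(1+|\dx^m\uin|)$. If $w=\alpha$, then $\alpha(0,x)=x$, and the equation shows by induction that $v(0,\cdot)$ is either $x$ or a smooth function of the derivatives of $U$ of order at most $m-2$. In that case $|\dx v(0,\cdot)|\leq C$. Both cases give the bound $C\omega(\tau)$.
\end{proof}

\begin{proposition}\label{propstab}
For small $\tau$, the map $\cT$ sends $\cB$ into itself. Moreover, $\ux\in H^m(0,\tau)$, with $\|\ux\|_{C^{m-1}}+\|\ux^{(m)}\|_{L^2}\leq C$.
\end{proposition}

\begin{proof}
Differentiation in $t$ along the curve is given by the vector field $Y=\dt-(\dt\sigma/\dx\sigma)\dx$. In particular $\dot y_+=Y\alpha$ on the curve, and for $1\leq k\leq m-1$,
\[
\ux^{(k)}(t)=(Y^kx)(t,\ux(t)),\qquad
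\rho^{(k)}(y_+(t))=\Bigl(\Bigl(\frac1{Y\alpha}Y\Bigr)^kr_{\rm i}\Bigr)(t,\ux(t)).
\]
The right-hand sides are polynomials in $1/\dx\sigma$, $1/Y\alpha$, and the derivatives of order at most $m-1$ of $s$, $\alpha$, $r_{\rm i}$ and $s_{\rm i}$, all evaluated on the curve. Each of these factors is bounded by $C$ and has a time derivative of $L^2$-norm at most $C\omega(\tau)$. This follows from Lemmas \ref{lemcurve} and \ref{lemtrace}, and from the fact that the derivatives of $r_{\rm i}$ and $s_{\rm i}$ involved are Lipschitz. The polynomials have the same two properties. Taking $k=m-1$ and using \eqref{feet}, we obtain
\[
\|\ux^{(m)}\|_{L^2(0,\tau)}+\|\rho^{(m)}\|_{L^2(-\ell,0)}\leq C\omega(\tau).
\]
Since $\|\dx^mr^{\rm in}\|_{L^2(-\ell,0)}\leq C\omega(\tau)$ as well, we get $\|(\cT g)^{(m)}\|_{L^2}\leq1$ for small $\tau$.

By \eqref{key}, \eqref{flat} and \eqref{feet}, $(\cT g-g)(y)=o(|y|^{m-1})$ as $y\to0$. So the derivatives of $\cT g$ of order less than $m$ vanish at $0$, as those of $g$ do.
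\end{proof}

For $g_1,g_2\in\cB$, we write $[f]=f_1-f_2$ for the difference of the corresponding quantities. We denote by $\|\cdot\|$ the uniform norm on $D$, $[0,\tau]$ or $[-\ell,0]$, as appropriate.

\begin{proposition}\label{propcontr}
For small $\tau$, we have $\|[\cT g]\|+\|[\ux]\|\leq C\tau\|[g]\|$.
\end{proposition}

\begin{proof}
We have $(\dt+\lambda_+(U_1)\dx)[r]=-[\lambda_+(U)]\dx r_2$, and similar equations for $[s]$ and $[\alpha]$, whose initial values vanish. Integrating along the characteristics and using \eqref{ext}, we get
\[
\|[r]\|\leq C\|[g]\|+C\tau\|[U]\|,\qquad\|[s]\|+\|[\alpha]\|\leq C\tau\|[U]\| .
\]
As $\|[U]\|\leq C(\|[r]\|+\|[s]\|)$, it follows that $\|[s]\|+\|[\alpha]\|\leq C\tau\|[g]\|$ for small $\tau$. Next, $\dx\sigma\geq\frac12$, $y_+=\alpha(t,\ux)$ and \eqref{feet} give in turn
\begin{equation}\label{chain}
\|[\ux]\|\leq2\|[\sigma]\|,\qquad\|[y_+]\|\leq\|[\alpha]\|+C\|[\ux]\|,\qquad\|[\theta]\|\leq\kappa^{-1}\|[y_+]\| .
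\end{equation}
Here $[\sigma]=[s]$, and $\|[\cT g]\|\leq C(\|[\theta]\|+\|[\ux]\|)$ by \eqref{defT}. The result follows.
\end{proof}

\subsection{Proof of Theorem \ref{theomain}}\label{sectproof}
{\bf Step 1. Existence.}
For small $\tau$, Propositions \ref{propstab} and \ref{propcontr} show that $\cT$ is a contraction of $\cB$. Let $g$ be its fixed point, let $U$ and $\ux$ be the associated solution of \eqref{Cauchy} and curve, and take $0<T_1\leq\theta(-\ell)$. On the curve, $s=s_{\rm i}$ by construction, and $r=r_{\rm i}$ for $t\leq T_1$ by \eqref{key}. Hence $U=\Ui$ there. Since $U(0,\cdot)=\uin$ on $\R_+$, the restriction of $U$ to $x\geq\ux(t)$ is a classical solution of \eqref{FBP}.

\medskip
\noindent{\bf Step 2. Regularity.}
We already know that $U\in\WW^m(T_1;\R)$ and $\ux\in H^m(0,T_1)$. As $|\ux(t)|\leq Lt$, we have $\frac12\leq\dx\varphi\leq2$ if $T_1$ is small. Let $j\leq m-1$ and $j+k\leq m$. By the chain rule, $\dt^j\dx^ku$ is a sum of terms $b\,(\partial^\beta U)\circ\varphi$ with $|\beta|\leq m$. Each $b$ is a product of derivatives of $\varphi$ involving at most $m-1$ time derivatives, so $b\in C([0,T_1];L^\infty)$. Composition with $\varphi(t,\cdot)$ is bounded on $L^2$ and strongly continuous in $t$. Thus $\dt^j\dx^ku\in C([0,T_1];L^2)$, which is \eqref{class}.

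\medskip
\noindent{\bf Step 3. Uniqueness.}
We keep $U$ defined on the whole line, and put $\bn(t)=\dx(U-\Ui)(t,\ux(t))$. On the curve, $\nabla S(U)\cdot\bn(t)=\dx\sigma>0$ and $\dot y_->0$, so that
\begin{equation}\label{persist}
\pi_-(U)\bn(t)\neq0,\qquad\dot\ux+\lambda_-(U)>0\qquad(0\leq t\leq T_1).
\end{equation}
Let $(V,\xi)$ be another classical solution, and let $[0,t_0]$ be the largest interval on which it agrees with $(U,\ux)$. Suppose that $t_0<T_1$. At time $t_0$ we have $\dx V=\dx U$, hence also $\dt V=\dt U$. Differentiating the two boundary conditions gives $(\dot\xi-\dot\ux)(t_0)\,\bn(t_0)=0$, so $\dot\xi(t_0)=\dot\ux(t_0)$.

Consider the region $t_0\leq t\leq t_0+h$, $x\geq\xi(t)$, with $h$ small. In this region put $w=V-U$ and $N=\sup|w|+\sup|\xi-\ux|$. Since $w=O(h)$, the function $V$ stays in a compact subset of $\cU$. From $\dt w+A(U)\dx w=(A(U)-A(V))\dx V$ we deduce that $w_\pm=\pi_\pm(U)w$ satisfy
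\[
\bigl|(\dt\pm\lambda_\pm(U)\dx)w_\pm\bigr|\leq CN,
\]
with $C$ independent of $h$. By \eqref{persist} and continuity, $\dot\xi+\lambda_-(U)>0$ on $x=\xi(t)$. The backward characteristics of speed $-\lambda_-$ therefore stay in the region until $t=t_0$, where $w=0$. Hence $|w_-|\leq ChN$.

On the boundary, $V=\Ui$, while $U-\Ui$ vanishes at $x=\ux(t)$. Therefore, uniformly as $h\to0$,
\begin{equation}\label{bdry}
w(t,\xi(t))=(\Ui-U)(t,\xi(t))=-(\xi-\ux)(t)\,\bigl(\bn(t_0)+o(1)\bigr).
\end{equation}
Applying $\pi_-(U)$ and using \eqref{persist}, we get $|\xi-\ux|\leq ChN$. Then \eqref{bdry} gives $|w|\leq ChN$ on the boundary. A backward characteristic of speed $\lambda_+$ ends on the boundary or on $t=t_0$, so $|w_+|\leq ChN$ in the whole region. Altogether $N\leq ChN$, and $N=0$ for small $h$. This contradicts the definition of $t_0$. \qed

\section{Coupling with ODEs and application to floating bodies}\label{sectODE}
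\subsection{Several free boundaries coupled through an ODE}
Consider $J$ problems of the form \eqref{FBP}, each with its own matrix and initial datum, and with unknowns $(U^j,\ux^j)$. They are coupled by
\begin{equation}\label{ODE}
\Ui^j(t,x)=G^j(W(t),x),\qquad\dot W=F(W,\ux^1,\dots,\ux^J,a(t)),\qquad W(0)=W^{\rm in}.
\end{equation}
Here $W$ is vector-valued and $a\in H^m(0,T)$ is given. The functions $G^j$ and $F$ are of class $W^{m,\infty}$ near $(W^{\rm in},0)$ and $(W^{\rm in},0,\dots,0,a(0))$, respectively.

Under condition {\bf ii}, differentiating \eqref{ODE} and applying \eqref{xk} alternately determines the derivatives $W_k^{\rm in}$ of $W$ at $t=0$ for $k\leq m$, and those of the $\ux^j$ for $k\leq m-1$. This fixes the Taylor polynomials of degree $m-1$ of the $\Ui^j$, so that conditions {\bf i}, {\bf iii} and the compatibility conditions make sense. The case $J=1$, without $a$, of the next statement is \cite[Theorem 6]{IL21}.

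\begin{theorem}\label{theoODE}
Suppose that each of the $J$ problems satisfies the hypotheses of Theorem \ref{theomain} in this sense. Then the coupled problem has a unique classical solution on some interval $[0,T_1]$. Each $(U^j,\ux^j)$ has the regularity stated in Theorem \ref{theomain}, and $W\in H^{m+1}(0,T_1)$.
\end{theorem}

\begin{proof}
We add $W$ to the unknowns of the fixed point problem, and let it range over
\[
\cB'=\bigl\{W\in W^{m,\infty}(0,\tau)\,;\ W^{(k)}(0)=W_k^{\rm in}\ \mbox{ for }k<m,\quad|W^{(m)}-W_m^{\rm in}|\leq1\bigr\}.
\]
This set is complete for the uniform distance. In \S\S\ref{sectred}--\ref{sectest}, the function $\Ui$ entered only through its Taylor polynomial of degree $m-1$ and a $W^{m,\infty}$ bound for $0\leq t\leq\tau$ and $x$ near $0$. Both are uniform for $W\in\cB'$. So $(g^1,\dots,g^J,W)$ determines curves $\ux^j$ and functions $\cT^jg^j\in\cB^j$, with uniform estimates. We put
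\[
\widetilde W(t)=W^{\rm in}+\int_0^tF(W,\ux^1,\dots,\ux^J,a)\,{\rm d}t' .
\]
By \eqref{flat}, $\widetilde W^{(k)}(0)=W_k^{\rm in}$ for $k\leq m$. By Proposition \ref{propstab} and the chain rule, $\|\widetilde W^{(m+1)}\|_{L^2}\leq C$. Hence $|\widetilde W^{(m)}-W_m^{\rm in}|\leq C\sqrt\tau$, and $\widetilde W\in\cB'$ for small $\tau$.

The solution of \eqref{Cauchy} does not depend on $W$, and $\|[r_{\rm i}]\|+\|[s_{\rm i}]\|\leq C\|[W]\|$. Therefore \eqref{chain} and \eqref{defT} give
\[
\|[\cT^jg^j]\|+\|[\ux^j]\|\leq C\bigl(\tau\|[g^j]\|+\|[W]\|\bigr),\qquad
\|[\widetilde W]\|\leq C\tau\Bigl(\sum_j\|[g^j]\|+\|[W]\|\Bigr).
\]
For the distance $\sum_j\|[g^j]\|+\tau^{-1/2}\|[W]\|$, the full map thus has Lipschitz constant at most $C\sqrt\tau$. Its fixed point gives a solution with the stated regularity, by Steps 1 and 2 of \S\ref{sectproof}.

For uniqueness, let $\widehat W$ be the ODE component of a second solution. In Step 3, take for $N$ the sum of the $J$ quantities used there and of $\sup|\widehat W-W|$. The ODE shows that $W$ and $\widehat W$ have the same derivative at $t_0$, so that $\dot\xi^j(t_0)=\dot\ux^j(t_0)$ as before. It also gives $|\widehat W-W|\leq ChN$. Hence \eqref{bdry} holds up to an error $O(hN)$, and the same estimates yield $N\leq ChN$.
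\end{proof}

\subsection{Shallow water equations with a floating body}
Outside the wetted interval $(x_-(t),x_+(t))$, the elevation $Z$ and the discharge $Q$ solve
\begin{equation}\label{SW}
\dt Z+\dx Q=0,\qquad\dt Q+\dx\Bigl(\frac{Q^2}H+\frac12{\mathtt g}H^2\Bigr)=0,\qquad H=h_0+Z,
\end{equation}
with $h_0,{\mathtt g}>0$, and $(Z,Q)=(Z_{\rm i},Q_{\rm i})$ at $x=x_\pm(t)$. In \cite[\S5]{IL21}, the equations under the body are integrated and put in the form
\begin{equation}\label{body}
(Z_{\rm i},Q_{\rm i})=G(W(t),x),\qquad\dot W=F(W,x_-,x_+,a(t)),\qquad\dt Z_{\rm i}+\dx Q_{\rm i}=0,
\end{equation}
with $G$ and $F$ of class $W^{m,\infty}$; the last relation is an identity built into $G$ and $F$. For a fixed body, $W$ is the discharge under it. For a moving body, $W$ also contains the position and velocity variables of the solid. The forcing $a\in H^m$ is present only when the motion is prescribed, and is then the acceleration. We take this reduced model as given. The well-posedness theorems of \cite[\S\S5.2--5.4]{IL21} concern these three instances of it.

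\begin{corollary}
Let $m\geq2$ and $x_-(0)<x_+(0)$. Let the initial value of $(Z,Q)$ be in $H^m$ outside $[x_-(0),x_+(0)]$, with $\inf H>0$, and let the data be compatible up to order $m-1$. Assume that at $t=0$, at both contact points,
\[
\dx Z\neq\dx Z_{\rm i}\qquad\mbox{and}\qquad|Q/H-\dot x_\pm|<\sqrt{{\mathtt g}H},
\]
where $\dot x_\pm(0)$ is computed by \eqref{xk}. Then \eqref{SW}--\eqref{body} has a unique local classical solution. It has the regularity \eqref{class} on each side of the body, and $W\in H^{m+1}$.
\end{corollary}

\begin{proof}
After translations and a reflection of the left half-line, this is Theorem \ref{theoODE} with $J=2$ and $\cU=\{H>0\}$. We have $\lambda_\pm=\sqrt{{\mathtt g}H}\pm Q/H$, with eigenvectors $(1,\pm\lambda_\pm)^{\rm T}$, so the two assumptions give {\bf ii} and {\bf i}. At either contact point, the first order compatibility condition and the two mass equations give $\bn=\dx(Z-Z_{\rm i})\,(1,\dot x_\pm)^{\rm T}$. Since $-\lambda_-<\dot x_\pm<\lambda_+$, this vector is parallel to neither eigenvector, and {\bf iii} holds on both sides.
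\end{proof}

\end{document}
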